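\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Sm}{{\mathcal S}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\rpw}{{\bf P}}
\newcommand{\up}{{\uparrow}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eqv}{\Leftrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\title[Ramified Toposes and Sheaves]{Ramified Toposes and the \\ Predicative Construction of Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we show that $\Pi W$-pretoposes are not closed under internal sheaves, which settles a problem left open by the work of Moerdijk, Palmgren and van den Berg. Our counterexample is a model of Palmgren's intuitionistic ramified type theory. It contains a site whose sheaves have no initial object, and a set-presented formal space whose sheaves lack W-types. Given infinitely many weakly compact cardinals, it can be made a stratified pseudotopos. We also give a remedy that uses no choice principle. Ramified type theory leads to an elementary notion of ramified topos. Those ramified toposes whose levels of propositions are closed under inductive definitions have W-types, include all toposes with natural numbers as well as the setoids of Martin-L\"of type theory, and are closed under sheaves for arbitrary internal sites.
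\end{abstract}

\maketitle

Russell (1908) replaced the totality of all propositions by a hierarchy of orders, and then had to undo much of the effect with his axiom of reducibility. Palmgren (2018) showed that, with intuitionistic logic, one can keep the part of this axiom that concerns functional relations and still be predicative. He called the resulting system IRTT, and he proposed as a matter for later work that it should lead to a predicative counterpart of the elementary toposes.

The search for such a counterpart is older, and a main obstacle has been sheaves. The associated sheaf is usually built either from power objects or by gluing chosen representatives, and neither method is available in a predicative theory without choice. Moerdijk and Palmgren (2000, 2002) introduced two candidates, the $\Pi W$-pretoposes and the stratified pseudotoposes, which have in addition a sequence of universes. To obtain closure under sheaves they added an axiom of multiple choice. Van den Berg (2005b) replaced it by a collection axiom. Of the five notions of predicative topos that he lists, he left two undecided: $\Pi W$-pretoposes, and stratified pseudotoposes without choice or collection. The later treatments of van den Berg and Moerdijk (2012, 2014) again use a form of multiple choice. Van den Berg (2012) builds it into the definition of a predicative topos, at the price that not every topos is an example. His reason is that two statements had resisted proof without it:
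\begin{itemize}
\item[(i)] inductively generated formal spaces are set-presented;
\item[(ii)] the sheaves over a set-presented formal space have W-types.
\end{itemize}
He doubts that they hold in all $\Pi W$-pretoposes, and expects this to be very hard to show. The independence results of Blass (1983) and of Lumsdaine and Shulman (2020) on free algebras do not help here, since their models are toposes.

In this paper we construct, in ZFC, a $\Pi W$-pretopos in which both (i) and (ii) fail, and over which sheaves need not even form a pretopos (Theorems \ref{noinitial} and \ref{now}). It is also a model of IRTT with dependent choice. If there are infinitely many weakly compact cardinals, the same construction gives a stratified pseudotopos (Theorem \ref{strat}). So both of the undecided cases have a negative answer, the second under this hypothesis.

We also show that Russell's hierarchy can take the place of the choice axiom, provided that its levels are closed under inductive definitions. We call the resulting categories \emph{inductive ramified toposes}. They are $\Pi W$-pretoposes, they include the setoids and every topos with natural numbers, and they are closed under sheaves for all internal sites (Theorem \ref{closure}). The counterexample shows that the inductive definitions cannot be replaced by W-types. Closure under realizability, which van den Berg (2012) also asks for, is not treated here.

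Ramified toposes are defined and compared with IRTT in Section 1, and their sheaves are studied in Section 2. The counterexample is built in Section 3 and applied in Section 4. Universes are added in Section 5.

\section{Ramified toposes}

By a \emph{$\Pi$-pretopos} we mean a locally cartesian closed pretopos with a natural numbers object $N$. Toposes are also assumed to have such an object. A map $f:B\to A$ with fibres $B_a$ determines the functor $P_f(X)=\Sigma_{a:A}X^{B_a}$. An initial algebra for $P_f$ is called the \emph{W-type} of $f$, and a \emph{$\Pi W$-pretopos} is a $\Pi$-pretopos in which every map has a W-type.

We argue in the internal language. Every subobject of every object counts as a formula, so formulas may have arbitrary parameters. Unique choice is valid. A formula $\varphi$ is identified with the subsingleton $\{\star \mid \varphi\}$, so that $X^\varphi$ makes sense.

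Let $\Omega$ be an object with a distinguished subobject, and write $[p]$ for the formula saying that $p:\Omega$ belongs to it. A formula $\varphi$ is \emph{$\Omega$-small}, or just \emph{small}, if $(\exists p:\Omega)([p]\eqv\varphi)$. Note that ``$\varphi$ is small'' is again a formula. We call $\Omega$ a \emph{level} if the following are valid for all formulas $\varphi$ and $\psi$.
\begin{itemize}
\item[(L1)] If $[p]\eqv[q]$, then $p=q$.
\item[(L2)] $\top$ and $\bot$ are small. If $\varphi$ and $\psi$ are small, so is $\varphi\lor\psi$.
\item[(L3)] If $\varphi$ is small, and $\varphi$ implies that $\psi$ is small, then $\varphi\land\psi$ and $\varphi\imp\psi$ are small.
\end{itemize}
The clause for $\land$ is the dominance axiom of Rosolini (1986). A subobject of $A$ is \emph{small} if its membership formula is small for all elements of $A$. By (L1) and unique choice, $\Omega^A$ is the object of small subsets of $A$.

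A level \emph{admits} $A$ if equality on $A$ is small, and $(\forall x:A)\varphi(x)$ and $(\exists x:A)\varphi(x)$ are small whenever all $\varphi(x)$ are. By (L3), quantifiers restricted to a small subset of $A$ then also preserve smallness.

An \emph{inductive definition} on $A$ with rules $R$ (cf.\ Aczel 1977) is a pair of relations $\Phi(a,r)$, read ``$r$ is a rule for $a$'', and $\Psi(r,b)$, read ``$b$ is a premise of $r$''. A formula $\theta(x)$ is \emph{closed} under it if, for all $a$ and $r$,
$$\Phi(a,r)\land(\forall b:A)(\Psi(r,b)\imp\theta(b))\Longrightarrow\theta(a).$$
A level is \emph{inductive for $(A,R)$} if there is a map
$$I:\Omega^{A\times R}\times\Omega^{R\times A}\to\Omega^A$$
such that $I(\Phi,\Psi)$ is closed under $(\Phi,\Psi)$, and such that for every formula $\theta$, small or not, closure of $\theta$ implies $(\forall a\in I(\Phi,\Psi))\,\theta(a)$. As usual, it follows that each member of $I(\Phi,\Psi)$ has a rule all of whose premises are in $I(\Phi,\Psi)$.

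\begin{definition}
A \emph{ramified topos} is a $\Pi$-pretopos in which, for any finitely many objects and subobjects, there is a level that admits the objects and makes the subobjects small. It is \emph{inductive} if the level can moreover be taken inductive for each pair of the given objects.
\end{definition}

These are first-order conditions on a category. A topos is the case in which one level serves for all subobjects, which is Russell's full reducibility. A classifier of small propositions also occurs in the predicative effective topos of Maietti and Maschio (2021).

\subsection*{Comparison with IRTT}
We recall the system of Palmgren (2018). Its types are generated from ${\bf 1}$ and ${\bf N}$ by products and by power types $\rpw_k(A)$, for $k=0,1,\ldots$. A type has a level $|A|$ and an equality level $\|A\|$. Both are $0$ on the basic types and are given by the maximum on products, while
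$$|\rpw_k(A)|=\max(k+1,|A|),\qquad \|\rpw_k(A)\|=\max(k,|A|).$$
A formula of level $k$ may use equality and quantifiers at types of level at most $k$, and membership in terms of type $\rpw_n(A)$ for $n\le k$. Such a formula defines an element of $\rpw_k(A)$ by comprehension. There are the usual axioms for products, arithmetic, induction and extensionality. A \emph{local set} is an element of some $\rpw_m(A)$, and a \emph{map} is a total functional relation. The axiom of \emph{functional reducibility} (FR) says that any map from $X:\rpw_m(A)$ to $Y:\rpw_n(B)$ is coextensive with an element of $\rpw_k(A\times B)$, where $k=\max(\|B\|,m,n)$. The optional axiom RDC is dependent choice for local sets, with the graph of the chosen sequence in $\rpw_{|A|}({\bf N}\times A)$.

\begin{thm}\label{irtt}
{\rm (a)} The local sets of IRTT form a ramified topos.

{\rm (b)} Let $\Omega_0,\Omega_1,\ldots$ be levels in a $\Pi$-pretopos such that $\Omega_k$-small formulas are $\Omega_{k+1}$-small. Interpret $\rpw_k(A)$ as $\Omega_k^A$. If each $\Omega_k$ admits the types of level at most $k$, then IRTT is valid. In particular, every finite part of IRTT can be interpreted in every ramified topos.
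\end{thm}

\begin{proof}
(a) Every formula defines a local set, so the local sets form the syntactic category of a first-order theory, which is a Heyting category. Quotients are formed from equivalence classes (Palmgren 2018, Section 4). The sum of $X\subseteq A$ and $Y\subseteq B$ consists of the pairs $(\{x\},\emptyset)$ and $(\emptyset,\{y\})$ in $\rpw_k(A)\times\rpw_k(B)$, for large $k$. Given $g:Z\to X$ and $f:X\to Y$, (FR) provides one $k$ such that every section of $g$ over a fibre $X_y$ has a graph of level $k$. The pairs of an element $y$ and such a graph form $\Pi_fZ$. In the same way (FR) bounds the level of maps from initial segments of ${\bf N}$ into a given local set, so the recursion theorem has its usual proof by finite approximations.

Let $\Omega_k=\rpw_k({\bf 1})$, let $[p]$ mean $\star\in p$, and let $t:\Omega_k$ be the full subset. (L1) and (L2) are clear. For (L3), suppose that $[p]$ implies that $\psi$ is small. Then $\{(\star,q)\mid [p]\land([q]\eqv\psi)\}$ is a map from $p$ to $\Omega_k$, and by (FR) it has a graph $G$ of level $k$. Now $[p]\land\psi$ is equivalent to $(\star,t)\in G$, and $[p]\imp\psi$ is equivalent to $[p]\imp(\star,t)\in G$. Finally, let $X:\rpw_m(A)$ and $k\ge m,|A|$. If $\varphi(x)$ is small for all $x\in X$, then its characteristic map has a graph $G$ of level $k$, and $\varphi(x)$ is equivalent to $(x,t)\in G$. So $\Omega_k$ admits $X$. Each subobject is $\Omega_k$-small for all large $k$.

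(b) By induction, formulas of level $k$ are $\Omega_k$-small, which gives comprehension. Extensionality follows from (L1), and it shows that equality on $B$ is $\Omega_{\|B\|}$-small. Let $F$ be a map from $X$ to $Y$, and let $k$ be as in (FR). If $a\in X$, there is $b_0$ such that $F(a,b)\eqv b=b_0$, so $F(a,b)$ is $\Omega_k$-small. By (L3) the formula $a\in X\land F(a,b)$ is $\Omega_k$-small for all $a$ and $b$, and it is equivalent to $F(a,b)$. For the last claim, choose the levels successively. This is possible since only finitely many types occur, and those of level at most $k$ involve only $\Omega_0,\ldots,\Omega_{k-1}$.
\end{proof}

\begin{examples}\label{ex}
(a) Every topos is an inductive ramified topos. The subobject classifier is a level, and $I(\Phi,\Psi)$ is the intersection of all closed subsets.

(b) Consider Martin-L\"of type theory with universes ${\rm U}_0,{\rm U}_1,\ldots$. The setoids whose carrier and equality lie in some universe form a $\Pi$-pretopos, whose logic is that of propositions as types (Moerdijk and Palmgren 2000, Section 7). It is a ramified topos. Indeed, since ${\rm U}_n$ is closed under $+$, $\Sigma$ and $\Pi$, the setoid $({\rm U}_n,\leftrightarrow)$ is a level that admits all setoids in ${\rm U}_n$.

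If the universes are closed under W-types, this ramified topos is inductive. Given $A,R,\Phi,\Psi$ in ${\rm U}_n$, form the W-type with labels $(a,r,u)$, where $u:\Phi(a,r)$, and with branches $(b,v)$, where $v:\Psi(r,b)$. Call $a$ the conclusion of a tree with such a root. By recursion into ${\rm U}_n$, call a tree correct if the subtree at each branch $(b,v)$ is correct and has conclusion equal to $b$. Let $a\in I(\Phi,\Psi)$ say that some correct tree has conclusion equal to $a$. This predicate is closed by the type-theoretic axiom of choice, and least by induction on trees. Being least, it depends extensionally on $(\Phi,\Psi)$.
\end{examples}

\subsection*{W-types}
The next lemma is a variant of the characterization of W-types in van den Berg (2005a).

\begin{lemma}\label{least}
In an inductive ramified topos, let $s:P_f(T)\to T$ be monic. Then $T$ has a least subalgebra $W$, and $W$ is the W-type of $f$.
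\end{lemma}

\begin{proof}
Define $W$ inductively, taking each $(a,h):P_f(T)$ as a rule for $s(a,h)$ with premises $h(b)$, for $b:B_a$. Let $e:P_f(X)\to X$ be an algebra. Define $G\subseteq T\times X$ inductively, taking each $(a,\langle h,k\rangle):P_f(T\times X)$ as a rule for $(s(a,h),e(a,k))$ with premises $(h(b),k(b))$. Suppose that each $h(b)$ is $G$-related to exactly one element $k(b)$. Then $s(a,h)$ is related to $e(a,k)$, and to nothing else because $s$ is monic. By induction, $G$ restricts to a map $W\to X$, which is a homomorphism. It is the only one, since the equalizer of two homomorphisms is a subalgebra.
\end{proof}

\begin{thm}\label{wtypes}
Every inductive ramified topos is a $\Pi W$-pretopos.
\end{thm}

\begin{proof}
Given $f:B\to A$, let $\Omega$ admit $A$, let $L$ be the object of finite lists over $B$, and put $T=\Omega^{L\times A}$. Define
$$s(a,h)=\{(\langle\rangle,a)\}\cup\{(b\!::\!l,\,a')\mid f(b)=a\land(l,a')\in h(b)\}.$$
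This subset is small by (L3). It determines $a$ and $h$, so Lemma \ref{least} applies.
\end{proof}

\section{Sheaves over a ramified topos}

We use the sites of van den Berg (2005b). A \emph{site} in a $\Pi$-pretopos $\E$ is an internal category $\D$ with an object of \emph{covering families}, each of which is an internally indexed family of arrows with a common codomain. Write $\langle K\rangle$ for the sieve generated by the family $K$. The only axiom is:
\begin{itemize}
\item[(C)] If $K$ covers $c$ and $f:d\to c$, then $f^*\langle K\rangle$ contains a covering family of $d$.
\end{itemize}
An internal presheaf is a \emph{sheaf} if each compatible family of elements over a covering family has a unique amalgamation. The site is \emph{presented} if the sieves that contain a covering family form a Grothendieck topology. Here local character is required for all sieves, with arbitrary parameters. A presented site on a poset is a \emph{set-presented formal space}.

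We pass to sheaves in two steps, first to presheaves and then to sheaves for a family of propositions.

\subsection*{Presheaves}
It is well known that the presheaves on $\D$ form a $\Pi$-pretopos (see van den Berg 2005b, Section 4). We use Kripke--Joyal forcing. If $\varphi$ has parameters at stage $c$ and $f:d\to c$, then $f\Vdash\varphi$ means that $d$ forces $\varphi$ with these parameters restricted along $f$. This is a formula of $\E$.

\begin{lemma}\label{presheaves}
If $\E$ is a ramified topos, or an inductive one, then so is the category of presheaves on $\D$.
\end{lemma}

\begin{proof}
Given finitely many presheaves and subpresheaves, choose a level $\Omega$ in $\E$ for their total objects, which also admits the objects and the arrows of $\D$. Let $\widehat\Omega(c)$ be the object of small sieves on $c$. These are closed under pullback by (L3), so $\widehat\Omega$ is a presheaf. Let $c\Vdash[S]$ mean $1_c\in S$. Then
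\begin{equation}\label{forcesmall}
c\Vdash\mbox{``$\varphi$ is $\widehat\Omega$-small''}\iff\mbox{$(f\Vdash\varphi)$ is $\Omega$-small for all $f$ into $c$},
\end{equation}
since by (L3) both sides say that the sieve $\{f\mid{\rm cod}(f)=c\land f\Vdash\varphi\}$ is small.

(L1) holds because sieves with the same members are equal. The forcing clauses for $\top,\bot,\lor,=$ are pointwise. Those for quantifiers over a given presheaf $A$ use only quantifiers over arrows with a given codomain and over the sets $A(d)$. So (\ref{forcesmall}) gives (L2), and shows that the given presheaves are admitted and the given subpresheaves are small. If $c$ forces the hypothesis of (L3), then for each $f$ into $c$ the formula $f\Vdash\varphi$ is small and implies that $f\Vdash\psi$ is small. Hence the conjunction and the implication of these two formulas are small. Since $f\Vdash\varphi\imp\psi$ says that this implication holds for all composites $fg$, (L3) follows.

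In the inductive case put $\bar A=\{(f,a)\mid a\in A({\rm dom}\,f)\}$, and let $\Omega$ be inductive for $(\bar A,\bar R)$ whenever $A$ and $R$ are among the given presheaves. Let $\Phi,\Psi$ be small relations at stage $c$. We define $I_c\subseteq\bar A$ inductively. If $f$ has codomain $c$ and $f\Vdash\Phi(a,r)$, then $(f,r)$ is a rule for $(f,a)$. Its premises are the pairs $(fg,b)$ such that $fg\Vdash\Psi(r\cdot g,b)$. These relations are small, so $I_c$ is small.

If $(f,r)$ is a rule for $(f,a)$, then $(fh,r\cdot h)$ is a rule for $(fh,a\cdot h)$ whose premises are among those of $(f,r)$. So $I_c$ is closed under restriction, and is an element of $\widehat\Omega^A$ at stage $c$. Moreover, $c$ forces a formula $\theta$ to be closed under $(\Phi,\Psi)$ exactly when $\{(f,a)\mid f\Vdash\theta(a)\}$ is closed under the rules above. It remains to check that $I_c$ is natural in $c$. For $k:c'\to c$, and $I_{c'}$ formed from the restricted relations, this means
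$$(f,a)\in I_{c'}\iff(kf,a)\in I_c.$$
The right side is closed under the rules at $c'$, which gives one direction. For the other, the formula $(\forall f)(kf=f'\imp(f,a)\in I_{c'})$ in $(f',a)$ is closed under the rules at $c$.
\end{proof}

\subsection*{Sheaves for a family of propositions}
Let $(p_i)_{i:J}$ be a family of propositions, that is, a subobject of $J$. An object $X$, which may depend on parameters, is a \emph{sheaf} for the family if the diagonal $X\to X^{p_i}$ is bijective for all $i$. This is the point of view of Rijke, Shulman and Spitters (2020). A formula $\varphi$ is \emph{stable} if $(p_i\imp\varphi)\imp\varphi$ for all $i$.

The following facts are immediate. Sheaves are closed under finite limits, under products indexed by any object, and under sums indexed by a sheaf. Hence they are closed under $\Pi_f$ for maps $f$ of sheaves. Equality in a sheaf is stable, and a subset of a sheaf is a sheaf exactly when its membership formula is stable. Finally,
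\begin{equation}\label{single}
\mbox{if $Z$ is a sheaf, then ``$Z$ has exactly one element'' is stable,}
\end{equation}
for if $p_i$ implies that $Z$ is a singleton, then $Z\cong Z^{p_i}$ is a singleton.

\begin{lemma}\label{props}
Let $\E$ be a ramified topos, and assume one of the following.
\begin{itemize}
\item[(I)] $\E$ is inductive.
\item[(P)] For every $\varphi$, the formula $(\exists i:J)(p_i\imp\varphi)$ is stable and follows from $\varphi$.
\end{itemize}
Then the sheaves form a ramified topos, which is inductive in case {\rm (I)}. Their inclusion into $\E$ has a left adjoint that preserves finite limits.
\end{lemma}

\begin{proof}
Every formula $\varphi$ has a least stable consequence $j\varphi$. In case (P) it is $(\exists i)(p_i\imp\varphi)$. In case (I) it is given by an inductive definition on $1$ with rules $J+1$. The rule $i$ has the premise $\star$ provided that $p_i$ holds. The remaining rule has no premises, and is a rule for $\star$ provided that $\varphi$ holds. In either case $(\varphi\imp\theta)\imp(j\varphi\imp\theta)$ is valid for stable $\theta$, so we may remove $j$ from a hypothesis when the goal is stable.

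We use only levels that admit $J$, make the $p_i$ small and, in case (I), are inductive for $(1,J+1)$. For such a level $\Omega$, the operation $j$ preserves smallness. Put
$$\Omega_j=\{q:\Omega\mid[q]\mbox{ is stable}\}.$$
This is a sheaf. Indeed, given $u:\Omega_j^{p_i}$, the formula $(\forall z:p_i)[u(z)]$ is stable, is small by (L3), and agrees with $u$ when $p_i$ holds. It is the only such formula, since a stable $\theta$ is equivalent to $p_i\imp\theta$.

The left adjoint is now obtained by Lawvere's method (see Mac Lane and Moerdijk 1992, Chapter V, and Awodey {\em et al.}\ 2009 for a version with small maps). Call $h:X\to Y$ a \emph{local bijection} if
$$(\forall y)\,j(\exists x)(hx=y)\qquad\mbox{and}\qquad hx=hx'\imp j(x=x').$$
Any map $g$ from $X$ to a sheaf $Z$ extends uniquely along such an $h$. For $Z_y=\{z\mid(\forall x)(hx=y\imp gx=z)\}$ is a sheaf, and it is the singleton $\{gx\}$ if $y=hx$. By (\ref{single}) it is a singleton for all $y$.

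Given $X$, let $\Omega$ admit $X$, and define $\sigma:X\to\Omega_j^X$ by $\sigma x=\{x'\mid j(x=x')\}$. Then
$${\bf a}X=\{S:\Omega_j^X\mid j(\exists x)(S=\sigma x)\}$$
is a sheaf, and $\sigma:X\to{\bf a}X$ is a local bijection. So ${\bf a}$ is left adjoint to the inclusion. It preserves $1$. It preserves the pullback of $f:X\to Z$ and $g:Y\to Z$ because $X\times_ZY\to{\bf a}X\times_{{\bf a}Z}{\bf a}Y$ is a local bijection. To check the first condition we may assume that the given pair is $(\sigma x,\sigma y)$. Then $\sigma fx=\sigma gy$, so we may also assume that $fx=gy$. The second condition holds componentwise.

As for any left exact reflection, it follows that the sheaves form a pretopos with natural numbers object ${\bf a}N$, and hence a $\Pi$-pretopos. Its formulas are the stable formulas of $\E$. The operations $=,\land,\imp,\forall$ are those of $\E$, while $\bot,\lor,\exists$ are those of $\E$ followed by $j$.

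Given finitely many sheaves and subsheaves, choose $\Omega$ for them in $\E$. For stable $\varphi$, the statement that $\varphi$ is $\Omega$-small says that the sheaf $\{q:\Omega_j\mid[q]\eqv\varphi\}$ is a singleton. By (\ref{single}) this statement is stable, so it coincides with the statement, interpreted in sheaves, that $\varphi$ is $\Omega_j$-small. Since $j$ preserves smallness, $\Omega_j$ is a level in sheaves that admits the given sheaves and makes the given subsheaves small.

In case (I), let $\Omega$ also be inductive for $(A,R+J\times A)$ whenever $A$ and $R$ are among the given sheaves. Extend an inductive definition $(\Phi,\Psi)$ by taking $(i,a)$ as a rule for $a$, with the premise $a$ provided that $p_i$ holds. A formula is closed under the extended definition exactly when it is stable and closed under $(\Phi,\Psi)$. The least such formula is small, and it gives the required element of $\Omega_j^A$.
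\end{proof}

\subsection*{Sheaves for a site}

\begin{thm}\label{closure}
Let $\E$ be a ramified topos with an internal site.
\begin{itemize}
\item[(a)] If $\E$ is inductive, then the sheaves form an inductive ramified topos, and in particular a $\Pi W$-pretopos.
\item[(b)] If the site is presented, then the sheaves form a ramified topos.
\end{itemize}
In both cases there is an associated sheaf functor, and it preserves finite limits.
\end{thm}

\begin{proof}
Let $J(d)$ consist of the pairs $(K,f)$, where $f:d\to c$ and $K$ covers $c$. This is a presheaf under composition. Let $d\Vdash p_{(K,f)}$ mean $f\in\langle K\rangle$. A presheaf $X$ is a sheaf for this family of propositions exactly when matching families on each sieve $f^*\langle K\rangle$ have unique amalgamations.

Taking identities for $f$, we see that such an $X$ is a sheaf for the site. Conversely, let $X$ be a sheaf for the site, and let $(x_g)$ be a matching family on $f^*\langle K\rangle$. By (C) this sieve contains a covering family $K'$, over which there is a unique amalgamation $x$. For any $g$ in the sieve, $x\cdot g$ and $x_g$ agree on $g^*\langle K'\rangle$, which again contains a covering family. So $x\cdot g=x_g$. Thus the two notions of sheaf coincide.

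By (C), $d\Vdash(\exists i)(p_i\imp\varphi)$ holds exactly when the sieve $\{g\mid g\Vdash\varphi\}$ contains a covering family. For a presented site, maximality and local character therefore give (P). Now apply Lemmas \ref{presheaves} and \ref{props} and Theorem \ref{wtypes}.
\end{proof}

\section{A model of ramified type theory with W-types}

From now on we work in ZFC. The model is a subcategory of a category of Kripke models. It rests on the fact that well-foundedness of a tree is tested by countable chains of worlds, whereas the topology generated by a site can detect uncountable chains. We keep only those Kripke models that eventually ignore one coordinate of the worlds. Restrictions of this general kind were used by Lubarsky (2005) for models of constructive set theory.

\subsection*{The frame}
Fix regular cardinals $\omega_1<\lambda_0<\lambda_1<\cdots$ with $\beth_\omega(\lambda_n)<\lambda_{n+1}$, and let $\lambda$ be their supremum. For an ordinal $\eta$, let $\rho(\eta)<\omega_1$ be the remainder in $\eta=\omega_1\cdot\gamma+\rho(\eta)$. A \emph{world} is a triple $(n,\xi,\eta)$ with $n<\omega$ and $\xi<\omega_1$, of one of two kinds:
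\begin{itemize}
\item \emph{free} worlds, where $\eta=\lambda_n$;
\item \emph{bounded} worlds, where $\eta<\lambda_n$ and $\xi\le\rho(\eta)$.
\end{itemize}
The set $C$ of worlds is ordered by
$$(n,\xi,\eta)\le(n',\xi',\eta')\iff n=n',\quad\xi\le\xi',\quad\eta\ge\eta'.$$
We write $\xi(w)$ and $\eta(w)$ for the last two coordinates of $w$, and $\up w=\{v\mid v\ge w\}$. All worlds above a bounded world are bounded, and
\begin{equation}\label{drop}
\mbox{if $w$ is bounded, $v\ge w$ and $\xi(v)>\rho(\eta(w))$, then $\eta(v)<\eta(w)$.}
\end{equation}

Let $\F$ be the topos of functors $C\to{\bf Set}$. For $x\in X(w)$ and $v\ge w$, we write $x|v$ for the image of $x$ in $X(v)$. The upward closed set
$$Y_k=\{w\mid\eta(w)<\lambda_k\}$$
is a proposition of $\F$. It has cardinality $\lambda_k$, and $|\up w|<\lambda_k$ for each $w\in Y_k$. An object is \emph{$k$-local} if it is a sheaf for the single proposition $Y_k$. A map $A\to X$ is \emph{$k$-local} if its fibres are.

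For a world $w=(n,\xi,\eta)$ outside $Y_k$, put
$$L_k(w)=\{(n,\xi,\eta')\mid\eta'<\lambda_k,\ \rho(\eta')\ge\xi\}.$$
This is a chain in $\up w\cap Y_k$, and the $\eta'$ that occur are unbounded in $\lambda_k$. Each $(n,\xi',\eta')\in\up w\cap Y_k$ lies above the member $(n,\xi,\eta')$ of the chain. So limits over $\up w\cap Y_k$ may be computed over $L_k(w)$. Writing $A_x(w)$ for the fibre over $x\in X(w)$, we conclude that $A\to X$ is $k$-local exactly when
\begin{equation}\label{local}
A_x(w)\longrightarrow\lim_{v\in L_k(w)}A_{x|v}(v)
\end{equation}
is bijective for all $w\notin Y_k$ and $x\in X(w)$.

For an ordinal $\delta$, call $A$ \emph{$\delta$-flat} if $A(n,\xi,\eta)\to A(n,\xi,\eta')$ is bijective for all pairs of worlds with $\eta\ge\eta'\ge\delta$.

\begin{lemma}\label{flat}
A $k$-local object is $\lambda_k$-flat. A $\delta$-flat object is $k$-local if $\delta<\lambda_k$.
\end{lemma}

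\begin{proof}
The chain $L_k(n,\xi,\eta)$ is the same for all $\eta\ge\lambda_k$, which gives the first claim. For the second, the inverse system in (\ref{local}) is constant with value $A(w)$ from $\delta$ onwards.
\end{proof}

\begin{lemma}\label{wlocal}
Let $X$ be an object of $\F$.
\begin{itemize}
\item[(a)] The $k$-local objects of $\F/X$ are closed under finite limits, dependent products and W-types.
\item[(b)] Let $x\in X(w)$, and let $\mu\ge|\up w|$ be infinite. If some objects of $\F/X$ have fibres of size at most $\mu$ over all $x|v$, then a dependent product or W-type formed from them has a fibre of size at most $2^\mu$ over $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Finite limits and dependent products were dealt with in Section 2. Let $f$ be a map between $k$-local objects of $\F/X$. Since $P_f$ preserves connected limits, the limit $M$ of
$$1\leftarrow P_f(1)\leftarrow P_f^2(1)\leftarrow\cdots$$
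is the final coalgebra, and $P_f(M)\cong M$. As a limit of $k$-local objects, $M$ is $k$-local. By Lemma \ref{least}, applied to the topos $\F/X$, the W-type is the least subalgebra $W$ of $M$. It suffices to show that membership in $W$ is stable for $Y_k$.

For $t\in M(w)$ and $t'\in M(w')$, write $(w',t')\prec(w,t)$ if $w'\ge w$ and $t'$ is an immediate subtree of $t|w'$. The latter means that $t|w'=(a,h)$ and $t'=h(b)$ for some $b$ over $a$ at $w'$. A subfunctor of $M$ is a subalgebra exactly when it contains each pair all of whose $\prec$-predecessors it contains. The well-founded part of $\prec$ is a subfunctor, since the predecessors of $(v,t|v)$ are predecessors of $(w,t)$. Hence the well-founded part is $W$.

Suppose that $t\in M(w)$ is not in $W(w)$. Then there is a sequence
$$(w,t)=(w_0,t_0)\succ(w_1,t_1)\succ\cdots,\qquad w_i=(n,\xi_i,\eta_i).$$
The ordinal $\alpha=\sup_i\xi_i$ is countable. Put
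$$v_i=(n,\xi_i,\min(\eta_i,\alpha)).$$
Each $v_i$ is a world, since either $v_i=w_i$, or its last coordinate is $\alpha$ and $\rho(\alpha)=\alpha\ge\xi_i$. We have $w_i\le v_i\le v_{i+1}$ and $v_i\in Y_k$. By naturality the pairs $(v_i,t_i|v_i)$ again form a descending sequence. So $t|v_0\notin W(v_0)$, and $w$ does not force $Y_k\imp t\in W$. This proves stability.

(b) An element over $x$ of a dependent product, or of $P_f(Z)$, consists of an element $a$ and a function defined on at most $\mu$ pairs $(v,b)$. This gives the bound for dependent products. Since $(2^\mu)^\mu=2^\mu$, it gives the bound for each $P_f^i(1)$ over all $x|v$, by induction on $i$. The bound for $M$ and $W$ follows.
\end{proof}

\subsection*{The model}
Let $\M$ be the full subcategory of $\F$ on the objects $A$ such that
\begin{center}
$A$ is $\delta$-flat for some $\delta<\lambda$, \quad and \quad $\sup_w|A(w)|<\lambda$.
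\end{center}
By Lemma \ref{flat}, the first condition says that $A$ is $k$-local for some $k$, or equivalently for all large $k$.

\begin{lemma}\label{piw}
$\M$ is a $\Pi W$-pretopos, and its inclusion into $\F$ preserves this structure.
\end{lemma}

\begin{proof}
Finite limits and finite colimits in $\F$ are computed pointwise, so they preserve $\delta$-flatness and the bound on size. The object $N$ is constant. Suppose that some $k$-local objects have values of size at most $\mu$, where $\lambda_k\le\mu<\lambda$. By Lemma \ref{wlocal}, a dependent product or W-type formed from them is $k$-local and has values of size at most $2^\mu$ on $Y_k$. By (\ref{local}) its other values have size at most $(2^\mu)^{\lambda_k}=2^\mu$, and $2^\mu<\lambda$.
\end{proof}

Formulas of $\M$ can therefore be evaluated by forcing in $\F$. Let $\Omega_k$ be the object of those truth values of $\F$ that are stable for $Y_k$. It is $k$-local, as in the proof of Lemma \ref{props}. Its values have size at most $2^{\lambda_k}$ on $Y_k$, and hence everywhere. So it belongs to $\M$. A formula $\varphi$ is $\Omega_k$-small exactly when $(Y_k\imp\varphi)\imp\varphi$.

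\begin{lemma}\label{levels}
$\Omega_k$ is a level. It admits each object $A$ that is $\delta$-flat for some $\delta<\lambda_k$ and has values of size less than $\lambda_k$.
\end{lemma}

\begin{proof}
(L1) is clear. (L3) and closure under universal quantifiers follow from the description of smallness by intuitionistic logic. Equality on $A$ is small since $A$ is $k$-local.

Suppose that $w$ forces each $\varphi(a)$ to be small, and that $w\Vdash Y_k\imp(\exists a:A)\varphi(a)$. We must show $w\Vdash(\exists a:A)\varphi(a)$, and may assume $w\notin Y_k$. For each $v\in L_k(w)$ with $\eta(v)\ge\delta$, flatness gives $a_v\in A(w)$ with $v\Vdash\varphi(a_v|v)$. Since $\lambda_k$ is regular and $|A(w)|<\lambda_k$, one element $a$ is equal to $a_v$ for unboundedly many $\eta(v)$. Every world of $\up w\cap Y_k$ lies above one of these $v$. So $w\Vdash Y_k\imp\varphi(a)$, and hence $w\Vdash\varphi(a)$. The cases $A=0$ and $A=1+1$ give (L2).
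\end{proof}

\begin{thm}\label{model}
$\M$ is a ramified topos with W-types, and it is a model of IRTT + RDC.
\end{thm}

\begin{proof}
By Lemma \ref{levels}, each object of $\M$ is admitted by $\Omega_k$ for all large $k$. A subobject in $\M$ is $\Omega_k$-small as soon as it and the ambient object are $k$-local. So $\M$ is ramified.

We check the hypotheses of Theorem \ref{irtt}(b). The levels increase because $Y_k\subseteq Y_{k+1}$. Types of level $0$ are interpreted by countable constant objects, which $\Omega_0$ admits. Types of level at most $k+1$ are built from $1,N,\Omega_0,\ldots,\Omega_k$ by products and exponentials. They are $k$-local, hence $\lambda_k$-flat, and by the proof of Lemma \ref{piw} their values have size less than $\beth_\omega(\lambda_k)$. So $\Omega_{k+1}$ admits them.

If $w$ forces the hypothesis of an instance of dependent choice on $A$, we can choose a suitable sequence in $A(w)$. It is an element of $A^N(w)$, since $N$ is constant. Its graph is $\Omega_{|A|}$-small, because equality on $A$ is.
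\end{proof}

\section{Sheaves over the model}

For each $n$, let $Z_n$ be the set of all worlds other than the free worlds $(n,\xi,\lambda_n)$. It is upward closed and $\lambda_{n+1}$-flat, so it is a proposition of $\M$. Both counterexamples use the following observation.

\begin{lemma}\label{obstruction}
No object of $\M$ is nonempty at all bounded worlds and has a map to every $Z_n$.
\end{lemma}

\begin{proof}
For each $n\ge1$, such an object would be empty at $(n,0,\lambda_n)$ and nonempty at $(n,0,\lambda_{n-1})$. So it would not be $\lambda_{n-1}$-flat for any $n$.
\end{proof}

\subsection*{The associated sheaf}
Let $J$ be the constant object with value $\omega_1$. For $\alpha<\omega_1$ put
$$w\Vdash p_\alpha\iff\alpha\le\xi(w).$$
This is a $0$-flat subobject of $J$. It defines a site in $\M$ on the category with one object and one arrow. The $\alpha$-th covering family is indexed by the subsingleton $p_\alpha$, and (C) holds trivially. Presheaves on this site are objects of $\M$, and sheaves are sheaves for the family $(p_\alpha)$. The site can also be read as a set of axioms for an inductively generated formal space with one basic open.

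\begin{thm}\label{noinitial}
The category of sheaves in $\M$ for this site has no initial object. Hence it is not a pretopos, there is no associated sheaf functor, and no presented site in $\M$ has an equivalent category of sheaves.
\end{thm}

\begin{proof}
Each $Z_n$ is a sheaf. Indeed, a free world $(n,\xi,\lambda_n)$ lies below $(n,\max(\xi,\alpha),\lambda_n)$, which forces $p_\alpha$ and not $Z_n$. So $p_\alpha\imp Z_n$ implies $Z_n$.

Let $X$ be any sheaf. We show by induction on $\eta(w)$ that $X(w)$ is a singleton for bounded $w$. Take $\alpha=\rho(\eta(w))+1$. Then $X(w)\cong X^{p_\alpha}(w)$ is the limit of the sets $X(v)$, for $v\ge w$ with $\xi(v)\ge\alpha$. By (\ref{drop}) and the inductive hypothesis these sets are singletons, and so is their limit.

An initial sheaf would now contradict Lemma \ref{obstruction}. A left adjoint to the inclusion would send $0$ to an initial sheaf. The last claim follows from Theorems \ref{model} and \ref{closure}(b).
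\end{proof}

Thus (i) fails in $\M$. The proof shows more: there is no least stable proposition, so the cover relation generated by the axioms does not exist at all. In particular $\M$ is not inductive.

\subsection*{W-types of sheaves}
W-types of sheaves are not in general computed as in presheaves; see van den Berg and Moerdijk (2008), who correct a claim of Moerdijk and Palmgren (2000). We show that they need not exist, even when the associated sheaf functor does.

Let $T$ be the set of finite sequences of countable ordinals, with longer sequences below their initial segments. Give it the dense topology: a sieve on $s$ covers if every extension of $s$ has an extension in the sieve. There are $2^{\omega_1}$ covering sieves, so the corresponding constant site $\Delta T$ belongs to $\M$.

This site is presented. A sieve with parameters at a world $w$ determines the ordinary sieve of those $t$ that $w$ forces to be in it. By persistence, $w$ forces the former to contain a covering family exactly when the latter is dense. So the axioms of a Grothendieck topology follow at each world from those for the dense topology.

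\begin{thm}\label{now}
The sheaves in $\M$ over the set-presented formal space $\Delta T$ form a ramified topos that does not have all W-types.
\end{thm}

\begin{proof}
They form a ramified topos by Theorem \ref{closure}(b). Limits indexed by constant objects are computed pointwise in $\F$. So the sheaves on $\Delta T$ in $\F$ form the Grothendieck topos $\G$ of functors $C\to{\rm Sh}(T)$. The sheaves in $\M$ form the full subcategory of those $X$ whose total object $w\mapsto\coprod_sX(w)(s)$ is in $\M$. Finite limits and dependent products of sheaves are computed as for presheaves, from finite limits and dependent products of the base. By Lemma \ref{piw}, the functors $P_f$ on this subcategory are therefore restrictions of those on $\G$.

Formulas of $\G$ are forced at pairs $(w,s)$. Implication refers to all $(v,t)$ with $v\ge w$ and $t$ extending $s$. A formula holds at $(w,s)$ if it holds at $(w,t)$ for a set of $t$ that is dense below $s$. For $i<\omega$ put
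$$(w,s)\Vdash q_i\iff s_i\mbox{ is defined and }s_i\le\xi(w).$$
This defines a subsheaf of $1$, since a sequence for which $s_i$ is undefined has an extension $t$ with $t_i>\xi(w)$. Let $f$ be the map $\coprod_iq_i\to\coprod_i1$ of $\G$. Its domain and codomain depend on $w$ only through $\xi(w)$, and have at most $2^{\omega_1}$ sections at each world. So $f$ is a map of sheaves in $\M$. We have
$$P_f(X)=\coprod_iX^{q_i}.$$

Regard $Z_n$ as a proposition of $\G$ that does not depend on $s$. It is a sheaf in $\M$, and we claim that it is a $P_f$-algebra. Given a free world $(n,\xi,\lambda_n)$, a sequence $s$ and a number $i$, extend $s$ to some $t$ for which $t_i$ is defined. Then $((n,\max(\xi,t_i),\lambda_n),t)$ forces $q_i$ and not $Z_n$. So $q_i\imp Z_n$ implies $Z_n$, which proves the claim.

Next let $W$ be the W-type of $f$ in $\G$. As before, it is the least subalgebra of the final coalgebra $M$. The coalgebra on $\coprod_i1$ that sends $i$ to the label $i$ and the constant function with value $i+1$ gives global elements $m_i$ of $M$. The tree $m_i$ has label $i$, and has the immediate subtree $m_{i+1}$ provided that $q_i$ holds. Hence
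\begin{equation}\label{step}
(q_i\imp m_{i+1}\in W)\Longrightarrow m_i\in W.
\end{equation}
We show by induction on $\eta(w)$ that $(w,s)\Vdash m_i\in W$ for all bounded $w$ and all $s$ and $i$. The sequences $t$ with $t_l>\rho(\eta(w))$ for some $l\ge i$ are dense, so it suffices to treat such $t$ and $l$. If $v\ge w$ and $(v,t')\Vdash q_l$ for an extension $t'$ of $t$, then $\xi(v)\ge t_l$. So $\eta(v)<\eta(w)$ by (\ref{drop}), and the inductive hypothesis applies to $v$. Thus $(w,t)\Vdash q_l\imp m_{l+1}\in W$. By (\ref{step}), $(w,t)$ forces $m_l,m_{l-1},\ldots,m_i$ in turn to belong to $W$.

Every $P_f$-algebra in $\G$ receives a map from $W$, so its total object is nonempty at all bounded worlds. An initial algebra among the sheaves in $\M$ would also have a map to every $Z_n$. Its total object would then contradict Lemma \ref{obstruction}.
\end{proof}

Thus (ii) fails in $\M$ as well.

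\section{Adding universes to the model}

We recall the notions of Moerdijk and Palmgren (2002), in the formulation of van den Berg (2005b, Section 2.2). A \emph{class of small maps} in a $\Pi W$-pretopos is a class $\Sm$ with the following properties.
\begin{itemize}
\item[(a)] It is closed under pullbacks, descent along epimorphisms, and sums of two maps.
\item[(b)] It contains the identities, and is closed under composition and under passing from $A\to X$ to the diagonal $A\to A\times_XA$.
\item[(c)] In each slice, its members are closed under finite limits, finite sums, quotients of equivalence relations, dependent products and W-types.
\item[(d)] It contains a \emph{universal} map, of which every member becomes a pullback after base change along an epimorphism.
\end{itemize}
A \emph{stratified pseudotopos} is a $\Pi W$-pretopos with classes of small maps $\Sm_0\subseteq\Sm_1\subseteq\cdots$ that together contain all maps. It is required that $\Sm_k$ have a universal map $\widetilde V_k\to V_k$ such that $V_k\to1$ is in $\Sm_{k+1}$.

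A cardinal $\kappa$ is weakly compact exactly when it is inaccessible and every tree of height $\kappa$ with levels of size less than $\kappa$ has a cofinal branch (Jech 2003, Chapter 9). It follows that an inverse system of nonempty sets of size less than $\kappa$, indexed by $\kappa$, has a nonempty limit.

\begin{thm}\label{strat}
If the cardinals $\lambda_k$ are weakly compact, then $\M$ is a stratified pseudotopos. So if there are infinitely many weakly compact cardinals, then stratified pseudotoposes are not closed under internal sheaves, and both {\rm (i)} and {\rm (ii)} can fail in them.
\end{thm}

\begin{proof}
Let $\Sm_k$ consist of the $k$-local maps $A\to X$ of $\M$ such that $|A_x(w)|<\lambda_k$ for all $w\in Y_k$ and $x\in X(w)$. By (\ref{local}) this is a condition on the fibres over each element of $X$ and its restrictions. Epimorphisms of $\M$ are pointwise surjective, so (a) holds. For (b), use the closure properties of sheaves from Section 2 and the regularity of $\lambda_k$.

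We turn to (c). Finite limits are clear. Dependent products and W-types are $k$-local by Lemma \ref{wlocal}(a). If $w\in Y_k$ and $x\in X(w)$, then $\up w$ is a subset of $Y_k$ of size less than $\lambda_k$. By regularity the hypothesis of Lemma \ref{wlocal}(b) holds for some $\mu<\lambda_k$, and then $2^\mu<\lambda_k$. Finite sums are $k$-local because limits over a nonempty chain commute with them.

Let $R$ be an equivalence relation on $A$ over $X$, with both objects in $\Sm_k$, and let $Q=A/R$. The quotient is computed pointwise, so it satisfies the condition on size. Let $w\notin Y_k$ and $x\in X(w)$. The map (\ref{local}) for $Q$ is injective because $A$ and $R$ are $k$-local over $X$. An element of its codomain is a compatible family of equivalence classes $c_v\subseteq A_{x|v}(v)$, for $v\in L_k(w)$. These classes form an inverse system of length $\lambda_k$ of nonempty sets of size less than $\lambda_k$. By weak compactness there is a compatible family of elements $a_v\in c_v$. It comes from an element of $A_x(w)$, whose class is mapped to $(c_v)$. So $Q\to X$ is $k$-local, and (c) is proved.

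For (d) we take the direct image of a Hofmann--Streicher universe over $Y_k$ (Hofmann and Streicher 1997). Let $V_k(w)$ be the set of functors $G:\up w\cap Y_k\to{\bf Set}$ whose values are cardinals below $\lambda_k$. Let $\widetilde V_k(w)$ be the set of pairs $(G,g)$ with $g\in\lim G$. The transition maps are given by restriction. Both objects are $k$-local, since such data on $\up w\cap Y_k$ amount to compatible data on the sets $\up v$ contained in it. Their values have size at most $2^{\lambda_k}$, so they belong to $\M$. For $w\in Y_k$ the fibre over $G$ is in bijection with $G(w)$. Thus the projection $\widetilde V_k\to V_k$ is in $\Sm_k$.

Given $A\to X$ in $\Sm_k$, choose a bijection of each fibre at a world of $Y_k$ with a cardinal. Sending $x\in X(w)$ to the functor $v\mapsto A_{x|v}(v)$, transported along these bijections, defines a map $X\to V_k$. The pullback of $\widetilde V_k$ along it has the fibre $\lim_{v\in\up w\cap Y_k}A_{x|v}(v)$ over $x$. This is $A_x(w)$, since $A\to X$ is $k$-local. So (d) holds.

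Finally, $\Sm_k$ contains every map between $k$-local objects whose values have size less than $\lambda_k$. Hence each map of $\M$ is in some $\Sm_k$. For the same reason both $\widetilde V_k\to V_k$ and $V_k\to1$ are in $\Sm_{k+1}$, and it follows that $\Sm_k\subseteq\Sm_{k+1}$. The second sentence of the theorem now follows from Theorems \ref{noinitial} and \ref{now}.
\end{proof}

\begin{remark}
Beyond inaccessibility, weak compactness was used only to close the universes under quotients. We do not know whether the failure for stratified pseudotoposes can be proved in ZFC alone. The results of Sections 3 and 4 use no large cardinals.
\end{remark}

\end{document}
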